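\documentclass[10pt]{iopart}
\usepackage{iopams}
\newcommand{\Real}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\Imag}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\half}{{\textstyle \frac{1}{2}}}
\newcommand{\rr}{{\bf r}}

\begin{document}
\title{Time correlations in a magnetized free-electron gas near a wall of arbitrary orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time behavior of the structure function of an ideal Fermi gas in a uniform magnetic field is derived in the presence of a flat hard wall. The angle between wall and field, the temperature and the two positions are all arbitrary. At the wall the equal-position correlation function is proved to have the same form for every angle, a property known so far for the two separable geometries. At fixed distances $d,d'$ from the wall the coherent structure function decays as $t^{-2}$ at zero temperature, for every orientation. At positive temperature it decays as $t^{-3}$ times a periodic function whenever the field lines meet the wall. A wall parallel to the field is the only exception: there the decay is slower by a factor $\exp[2(d+d')\sqrt{\ln t}\,]/\ln^2 t$, in cyclotron units. The amplitudes of the tails are determined. They show that the decay laws are sharp, and that the independence of the orientation is lost at finite distance.
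\end{abstract}

\maketitle

\section{Introduction}

A wall changes the way in which density fluctuations in a magnetized electron gas relax. Its influence on static profiles and correlations has been analyzed in detail \cite{KUN,MMP,KS1,KS2}. The dynamical problem was taken up by Suttorp \cite{SUT}, who considered a free gas at zero temperature with a hard wall that is either perpendicular or parallel to the field. In these two geometries the Schr\"odinger equation separates. Working to lowest order in the distance from the wall, he found that the coherent structure function decays as $t^{-2}$, against $t^{-1}$ in the bulk. He also noticed that, to this order, the equal-position correlation functions of the two geometries coincide.

These findings leave open what happens at other angles, where the wall couples all Landau levels and the eigenfunctions are not known. They also leave open whether the limits of small distance and long time may be interchanged. For the parallel wall, later work has described the edge bands close to the Landau levels \cite{HPS}, the limiting absorption principle \cite{PS} and the spectral shift function \cite{BM}. The half-space with an oblique field has been studied for its ground-state energy with Neumann conditions \cite{LP,BDP}. We are not aware of any result on the time decay near an oblique wall, or of the asymptotic form of the cyclotron oscillations at a fixed distance from a parallel one.

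Here both questions are settled, at all temperatures. The coincidence found in \cite{SUT} holds for every angle. At finite distance it fails, and at positive temperature the parallel wall even obeys a decay law different from that of all other walls.

The methods have the following origins. The link between threshold expansions of a resolvent and time decay is classical \cite{JK}. For the oblique wall we combine a multiplier identity of Morawetz type with a resolvent identity of Vodev \cite{VOD}, as Christiansen and Datchev did for star-shaped waveguides \cite{CD} (see also \cite{DR}). Those results do not cover our problem, in which the transverse confinement is harmonic and the wall extends to infinity in both directions along the field. For the parallel wall we use a formula of Elbert and Muldoon \cite{EM} for the zeros of Hermite functions.

Section 2 fixes the notation. In section 3 the correlation functions at the wall are evaluated for all angles. Section 4 provides the properties of the resolvent from which section 5 obtains the long-time expansion for an oblique wall. The parallel wall is treated in section 6, with the help of estimates that are proved in the appendix.

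\section{General properties of time correlations in a half-space}

We consider independent spinless fermions. The constants $\hbar$, $c$ and $k_B$, the mass, the charge and the field strength $B$ are set to 1, so that lengths are measured in units of $1/\sqrt B$ and times in units of $1/B$. With the field along the $z$-axis, the one-particle Hamiltonian is
\begin{equation}
H=\half\left[-\partial_x^2+(-\rmi\partial_y-x)^2-\partial_z^2\right].
\label{2.1}
\end{equation}
It acts with Dirichlet conditions in the half-space
\begin{equation}
d\equiv x\sin\alpha+z\cos\alpha>0,\qquad 0\le\alpha\le\pi/2 .
\label{2.2}
\end{equation}
Any flat wall can be brought to this position by a symmetry of the field. The wall is parallel to the field for $\alpha=\pi/2$. All other walls, including the perpendicular one with $\alpha=0$, will be called oblique.

For a weight $f(E)$ we define
\begin{equation}
\fl G_f(\rr,\rr',t)=\langle\rr|f(H)\rme^{-\rmi Ht}|\rr'\rangle
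=\int \rmd E\,f(E)\,\rme^{-\rmi Et}\rho(E;\rr,\rr').
\label{2.3}
\end{equation}
At this stage $\rho\,\rmd E$ is a measure. It will turn out to have a continuous density. Three weights are needed. The \emph{step weight} equals 1 for $E<\mu$ and 0 for $E\ge\mu$, with $\mu>\half$. It gives the correlation function $G_{\mu,T}$ at $T=0$. The Fermi function $1/(\rme^{(E-\mu)/T}+1)$ gives $G_{\mu,T}$ at $T>0$. The weight $\rme^{-\gamma E}$, with $\gamma>0$, gives the propagator $G$ at the regularized time $t-\rmi\gamma$. The last two will be called \emph{smooth weights}. The coherent and incoherent parts of the structure function are \cite{SUT}
\begin{equation}
S_{coh}=-|G_{\mu,T}|^2,\qquad S_{inc}=G^{\ast}_{\mu,T}\,G .
\label{2.4}
\end{equation}
As $G_f(\rr,\rr',-t)=G_f^{\ast}(\rr',\rr,t)$, we take $t\ge0$. The Landau levels are $E_n=n+\half$. The bulk density of the gas at $T=0$ and chemical potential $E$ is
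\begin{equation}
n_\infty(E)=\frac{1}{2\pi^2}\sum_{E_n<E}\sqrt{2(E-E_n)} .
\label{2.5}
\end{equation}

A Fourier transform in $y$ replaces $-\rmi\partial_y$ by a wavevector $\kappa$. For an oblique wall we put $a=\tan\alpha$. The shift $(x,z)\to(x-\kappa,z+a\kappa)$ preserves $d$ and removes $\kappa$ altogether. One is left with the single Dirichlet operator
\begin{equation}
h=\half(-\partial_x^2-\partial_z^2+x^2)\quad\mbox{on}\quad \Pi=\{(x,z):z+ax>0\},
\label{2.6}
\end{equation}
whose spectrum lies in $[\half,\infty)$. In terms of $h$ one has
\begin{equation}
\fl G_f(\rr,\rr',t)=\int\frac{\rmd\kappa}{2\pi}\,\rme^{\rmi\kappa(y-y')}
\langle x-\kappa,z+a\kappa|f(h)\rme^{-\rmi ht}|x'-\kappa,z'+a\kappa\rangle .
\label{2.7}
\end{equation}

Below, $C$ and $c$ are positive constants whose values may change from line to line. They may depend on $\alpha$, on $f$ and on the region in which the positions lie, but never on the energy, the level index or the time.

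\section{Time correlations at the wall}

In this section $\alpha$ is arbitrary, and we begin with imaginary time. Let $b_1$ and $b_2$ be independent Brownian bridges from 0 to 0 on $[0,\gamma]$. They describe the displacements normal and tangential to the wall in the $xz$-plane, so that $b_x=b_1\sin\alpha+b_2\cos\alpha$. We apply the Feynman--Kac formula at fixed $\kappa$ and carry out the Gaussian integral over $\kappa$. This gives
\begin{eqnarray}
G(\rr,\rr,-\rmi\gamma)=(2\pi\gamma)^{-3/2}\,
\left\langle {\bf 1}(\min b_1>-d)\,F[b_1]\right\rangle_{b_1},
\label{3.1}\\
F[b_1]=\left\langle\exp\left(-\half\int_0^\gamma \rmd s\,[b_x(s)-\bar b_x]^2\right)\right\rangle_{b_2},
\label{3.2}
\end{eqnarray}
with $\bar b_x$ the time average of $b_x$. Without the indicator function, (\ref{3.1}) is the bulk kernel, which equals $\gamma\int\rmd E\,\rme^{-\gamma E}n_\infty(E)$.

The functional $F$ is bounded and continuous in the supremum norm. It is also invariant under each cyclic shift $b_1(s)\to b_1(s+s_0)-b_1(s_0)$, with times taken modulo $\gamma$. Indeed, the exponent in (\ref{3.2}) is unchanged when both bridges are shifted, and a shift by a fixed $s_0$ preserves the law of $b_2$.

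Three known properties of the bridge are now used. First, the event $\min b_1>-d$ has probability $1-\rme^{-2d^2/\gamma}$, by the reflection principle. Second, the bridge conditioned on this event converges weakly to the Brownian excursion as $d\to0$ \cite{DIM}. Third, the excursion has the law of a bridge that is shifted cyclically so as to start at its minimum \cite{VER}. Hence the conditional average of $F$ tends to its unconditional average, and
\begin{equation}
\lim_{d\to0}d^{-2}G(\rr,\rr,-\rmi\gamma)=2\int\rmd E\,\rme^{-\gamma E}n_\infty(E)
\label{3.3}
\end{equation}
for all $\gamma>0$.

By the continuity theorem for Laplace transforms, the finite positive measures $d^{-2}\rme^{-\gamma E}\rho(E;\rr,\rr)\,\rmd E$ converge weakly to $2\rme^{-\gamma E}n_\infty(E)\,\rmd E$. For small $\gamma$ the function $\rme^{\gamma E}f(E)\rme^{-\rmi Et}$ is bounded on $E\ge0$ and has at most one discontinuity, so that it is an admissible test function. We conclude that
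\begin{equation}
\lim_{d\to0}d^{-2}G_f(\rr,\rr,t)=G_f^w(t)\equiv2\int\rmd E\,f(E)\,n_\infty(E)\,\rme^{-\rmi Et}
\label{3.4}
\end{equation}
for all three weights, all times and \emph{all angles}. For the step weight a partial integration turns $G_f^w$ into the sum of Fresnel integrals that was obtained in \cite{SUT} for $\alpha=0$ and $\alpha=\pi/2$. At $t=0$ one recovers the familiar contact relation, according to which the density near a hard wall is $2d^2$ times the pressure.

\section{Resolvent for an oblique wall}

In this section and the next we have $\alpha<\pi/2$. We study $R(E)=(h-E)^{-1}$ on the region
\begin{equation}
K=\{(x,z)\in\Pi:\ z<D+a\sqrt{1+x^2}\},
\label{4.1}
\end{equation}
where $D\ge3$ is fixed but arbitrary. This region contains the whole strip $0<d<D\cos\alpha$. Let ${\cal H}(K)$ be the space with squared norm $\int_K[|\nabla u|^2+(1+x^2)|u|^2]$. We write $\|\cdot\|_K$ for the norm of an operator from $L^2(K)$ to ${\cal H}(K)$. Norms without a subscript refer to $L^2(\Pi)$.

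\subsection{A bound up to the real axis}

Let $E=\lambda+\rmi\eta$ with $0<|\eta|\le1$, and put $\Lambda=1+|\lambda|$. We shall prove that
\begin{equation}
\|R(E)\|_K\le C\Lambda^{5/2}.
\label{4.2}
\end{equation}
Take $u=R(E)g$, with $g$ smooth and of compact support in $\Pi$. Then $u$ is smooth up to the boundary and decays exponentially together with its derivatives, which justifies the partial integrations below. The final inequalities extend to general $g$ by density.

For a weight $\theta$ with $0<\theta\le C$ and $|\nabla\theta|\le C\theta$, multiplication of $(h-E)u=g$ by $\theta^2u^\ast$ gives
\[
\|\nabla(\theta u)\|^2+\|x\theta u\|^2=2\lambda\|\theta u\|^2+\|u\nabla\theta\|^2+2\Real\langle\theta u,\theta g\rangle ,
\]
and therefore
\begin{equation}
\|\theta\nabla u\|^2+\|x\theta u\|^2\le C\Lambda\|\theta u\|^2+C\|g\|^2 .
\label{4.3}
\end{equation}

Fix a smooth positive function $m_0(s)$ that equals $(2+s)^{-2}$ for $|2+s|\ge1$. Put $L=C_0\sqrt\Lambda$, where $C_0\ge1$ will be chosen large, and
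\[
m(z)=m_0(z/L),\qquad w(z)=\int_{-\infty}^z\rmd z'\,m(z').
\]
Then $0<w\le CL$, $|m'|\le Cm$ and $|m''|\le Cm^2/L^2$, with constants that do not depend on $C_0$. We multiply the equation $(-\Delta+x^2-2\lambda)u=2g+2\rmi\eta u$ by $2w\,\partial_zu^\ast+mu^\ast$, integrate over $\Pi$ and take the real part. The two parts of the multiplier produce $\int m[|\nabla u|^2+(x^2-2\lambda)|u|^2]$ with opposite signs. What remains is
\begin{eqnarray}
2\int m|\partial_zu|^2-\half\int m''|u|^2+\cos\alpha\int_{\partial\Pi}w|\partial_nu|^2=Z,
\label{4.4}\\
Z=2\Real\int(2w\,\partial_zu^\ast+mu^\ast)(g+\rmi\eta u),\nonumber
\end{eqnarray}
with $\partial_n$ the normal derivative. The boundary term is non-negative.

Write $P=\int m|\partial_zu|^2$ and $I=L^{-2}\|mu\|^2$. We split $I=I_<+I_>$ according to whether $|x|$ is smaller or larger than $L/(1+a)$. In the inner region every field line starts on the wall at some $z\ge-L$. Along it $m=(2+z/L)^{-2}$, so that $m''=6m^2/L^2$. As $u$ vanishes at the wall, a partial integration along such a line gives
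\[
\int\rmd z\,m^2|u|^2=\frac{2L}{3}\Real\int\rmd z\,m^{3/2}u^\ast\partial_zu .
\]
The Schwarz inequality then yields $I_<\le\frac49P$. From (\ref{4.4}) we have $2P\le3I_<+CI_>+|Z|$, and hence
\begin{equation}
P+I\le CI_>+C|Z| .
\label{4.5}
\end{equation}
The outer region is classically forbidden. Indeed, (\ref{4.3}) with $\theta=m$ gives $I_>\le CC_0^{-2}I+C\|g\|^2$. For large $C_0$ the term $CI_>$ in (\ref{4.5}) may thus be replaced by $C\|g\|^2$.

To estimate $Z$ we use $|\eta|\,\|u\|^2\le|\langle u,g\rangle|$ and $\|\partial_zu\|^2\le2|\lambda|\,\|u\|^2+2|\langle u,g\rangle|$. Together they imply
\[
|\eta|\,\|u\|\,\|\partial_zu\|\le\sqrt{2\Lambda}\,|\langle u,g\rangle|\le\sqrt{2\Lambda}\,L\,I^{1/2}\|g/m\| .
\]
The term $\rmi\eta m|u|^2$ has no real part, and the terms containing $g$ are at most $CL(P+I)^{1/2}\|g/m\|$. So $|Z|\le CL^2\Lambda^{1/2}(P+I)^{1/2}\|g/m\|$. Insertion in (\ref{4.5}) gives $\|mu\|\le CL^3\Lambda^{1/2}\|g/m\|$, that is,
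\begin{equation}
\|mR(E)m\|\le C\Lambda^2 .
\label{4.6}
\end{equation}

The weight $m$ need not be bounded below on $K$. We therefore pass to $\theta=(1+x^2)/(1+x^2+z^2)$, which is. In the inner region one has $\theta\le Cm$. By (\ref{4.3}), the outer region contributes at most $CC_0^{-2}\|\theta u\|^2+C\|g\|^2$ to $\|\theta u\|^2$. If $C_0$ has been fixed large enough, it follows that
\begin{equation}
\|\theta R(E)g\|\le C\|mR(E)g\|+C\|g\|
\label{4.7}
\end{equation}
for all $g$. With (\ref{4.6}) this gives $\|\theta Rm\|\le C\Lambda^2$ for both signs of $\eta$. Taking adjoints we get $\|mR\theta\|\le C\Lambda^2$, and a second use of (\ref{4.7}) gives $\|\theta R\theta\|\le C\Lambda^2$. Now (\ref{4.2}) follows from (\ref{4.3}).

\subsection{Behavior at the Landau levels}

Near the level $E_N$ we write $E=E_N+\half k^2$, so that $\Imag E>0$ corresponds to the open first quadrant of $k$. The symbol $M_N$ will stand for any bound of the form $C\exp(C\sqrt N)$. Products of such bounds are of the same form, and all of them are summable against $\rme^{-\gamma N}$.

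As a reference we take the resolvent $R_0(E)$ for a perpendicular wall at $z=0$. With $\varphi_n$ the real normalized oscillator functions and $k_n^2=k^2+2(N-n)$, its kernel is
\begin{equation}
\sum_{n=0}^\infty\varphi_n(x)\varphi_n(x')\,\frac{2\sin(k_nz_<)\,\rme^{\rmi k_nz_>}}{k_n},\qquad\Imag k_n>0,
\label{4.8}
\end{equation}
where $z_<$ and $z_>$ are the smaller and the larger of $z,z'>0$. It is extended by zero to negative $z$ or $z'$.

This operator can be continued analytically to the disc $|k|<\frac43$, with $\|R_0\|_K\le M_N$. For the part with $n>N$ this follows from the spectral theorem, since $E$ stays at least $\frac19$ away from its spectrum. For $n\le N$ the root $k_n$ is analytic in the disc, with $k_N=k$ and $|\Imag k_n|\le|k|$. The fraction in (\ref{4.8}) and its $z$-derivative are thus bounded by $C\rme^{2(z+z')}$, while $z\le D+a+a|x|$ on $K$. The Hilbert--Schmidt norms of these terms are then at most $M_N$, because
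\begin{equation}
\int\rmd x\,\rme^{px}\varphi_n^2(x)=\rme^{p^2/4}L_n(-\half p^2)\le\rme^{p^2/4+|p|\sqrt{2n}}
\label{4.9}
\end{equation}
for real $p$, with $L_n$ the Laguerre polynomial. Here one also uses that $x\varphi_n$ and $\varphi_n'$ are combinations of $\varphi_{n\pm1}$ with coefficients not exceeding $\sqrt{n+1}$.

To transfer the continuation to $R$, let $\chi$ be a smooth function of $z-a\sqrt{1+x^2}$ that vanishes when this variable is below 1 and equals 1 when it is above 2. It vanishes near both walls. The operator $W=-\half[\Delta,\chi]$ is bounded from ${\cal H}(K)$ to $L^2(K)$, and $1-\chi^2$ vanishes in $\Pi$ outside $K$. For non-real energies one has
\begin{equation}
R\chi=(\chi-RW)R_0,\qquad \chi R=R_0(\chi+WR).
\label{4.10}
\end{equation}
Following \cite{VOD,CD}, we insert $1=(1-\chi^2)+\chi^2$ in the middle of the right-hand side of $R(E)-R(E')=(E-E')R(E)R(E')$. With $\delta R_0=R_0(E)-R_0(E')$ and $Q=\chi+WR(E')$, the relations (\ref{4.10}) give
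\begin{equation}
\fl R(E)-R(E')=(E-E')R(E)(1-\chi^2)R(E')+[\chi-R(E)W]\,\delta R_0\,Q .
\label{4.11}
\end{equation}
Between $L^2(K)$ and ${\cal H}(K)$ this identity reads
\begin{eqnarray}
R(E)\,(1+X)=R(E')+\chi\,\delta R_0\,Q,\label{4.12}\\
X=W\,\delta R_0\,Q-(E-E')(1-\chi^2)R(E').\nonumber
\end{eqnarray}

Fix $E'=E_N+\half k'^2$, with $k'$ in the open quadrant and $|k'|\le\frac65$. By (\ref{4.2}) and Cauchy's estimate for $R_0$, the norm of $X$ on $L^2(K)$ is at most $M_N|k-k'|$ for $|k|\le\frac54$. A Neumann series in (\ref{4.12}) therefore continues $R$ to a disc of radius $1/M_N$ around $k'$, with $\|R\|_K\le M_N$. The radius does not shrink when $k'$ approaches the axes. So $R$ is analytic in $k$, with the same type of radius and bound, around every point that corresponds to a real $E$ with $|E-E_N|\le\frac23$. This includes $k=0$. In particular, $h$ has no bound states and no resonance at any Landau level.

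For these real $E$ it follows that
\begin{equation}
R_+(E)\equiv R(E+\rmi0)=R_N^{(0)}(E)+k\,R_N^{(1)}(E),
\label{4.13}
\end{equation}
where $k=\sqrt{2(E-E_N)}$ above the level and $k=\rmi\sqrt{2(E_N-E)}$ below it. Both coefficients are smooth in $E$, and their derivatives of any fixed order are bounded by $M_N$. To see this, let $kR_N^{(1)}$ be the odd part of the Taylor series at $k=0$, multiplied by a smooth cutoff in $E$ that equals 1 near $E_N$ and is supported inside the disc of convergence. The remainder defines $R_N^{(0)}$. The bounds follow from Cauchy's estimates, as each derivative costs a power of $M_N$.

To find $R_N^{(1)}(E_N)$ we let $k'\to0$ in (\ref{4.11}) and collect the terms linear in $k$. In (\ref{4.8}) only $n=N$ contributes at this order, with the kernel $2\rmi k\,z\varphi_N(x)\,z'\varphi_N(x')$. Under transposition $R_+$ is symmetric, since $h$ is real, whereas $W$ is antisymmetric. Hence $R_N^{(1)}(E_N)$ has the kernel $2\rmi\Psi_N(x,z)\Psi_N(x',z')$, without complex conjugation, where
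\begin{equation}
\Psi_N=\chi z\varphi_N-R_+(E_N)\,W(z\varphi_N).
\label{4.14}
\end{equation}
This function solves $h\Psi_N=E_N\Psi_N$, vanishes at the wall, and belongs to ${\cal H}(K)$ for every $D$.

\section{Edge effects: hard wall oblique to the field}

\subsection{Arbitrary positions}

On $L^2(K)$ the spectral density of $h$ is $(R_+-R_+^\dagger)/2\pi\rmi$, by Stone's formula. We use it to evaluate $h^jf(h)\rme^{-\rmi ht}$ for $0\le j\le6$. The energy integral is divided by a smooth partition of unity. Its $N$th member is a translate of one fixed function, equal to 1 near $E_N$ and supported in $|E-E_N|\le\frac23$. In each piece we insert (\ref{4.13}).

Let $f$ be a smooth weight. Three partial integrations show that the terms with $R_N^{(0)}$ are $O(t^{-3})$. For the other terms we use the endpoint formula \cite{ERD}
\begin{equation}
\int_0^\infty\rmd\delta\,\delta^{1/2}\zeta(\delta)\,\rme^{\mp\rmi\delta t}
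=\half\sqrt\pi\,(\pm\rmi t)^{-3/2}\zeta(0)+O(t^{-5/2}).
\label{5.1}
\end{equation}
It holds for smooth $\zeta$ vanishing beyond $\delta=1$, with an error controlled by finitely many derivatives of $\zeta$. Since $\rmi(-\rmi t)^{-3/2}=(\rmi t)^{-3/2}$, the two sides of a level contribute equally to the integral of $R_+$ and cancel in that of $R_+^\dagger$. The error of the $N$th piece is at most $M_N\rme^{-cN}t^{-5/2}$, which is summable. Up to $O(t^{-5/2})$ in operator norm, $h^jf(h)\rme^{-\rmi ht}$ thus has the kernel
\begin{equation}
\sqrt{2/\pi}\,(\rmi t)^{-3/2}\sum_NE_N^j\,f(E_N)\,\rme^{-\rmi E_Nt}\,\Psi_N(x,z)\Psi_N(x',z').
\label{5.2}
\end{equation}
For the step weight, with $\mu$ not a Landau level, the partial integrations leave a boundary term as well. It equals $\rmi t^{-1}\mu^j\rme^{-\rmi\mu t}$ times the spectral density at $\mu$, and the error becomes $O(t^{-2})$. By (\ref{2.7}), these norm estimates carry over to $H$ on the slab $0<d<D\cos\alpha$.

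It remains to pass from operators to values at given points. Let $d\le d_0$, and choose $D\cos\alpha\ge d_0+1$. Let $V$ be the half-ball of radius $d_0+1$ centered at the point of the wall nearest to $\rr$. Consider functions $\psi$ with $H^j\psi\in L^2(V)$ for $j\le3$, for which $\psi$, $H\psi$ and $H^2\psi$ obey the Dirichlet condition at the wall. Elliptic regularity and the Sobolev inequality bound their $C^3$-norm on the half-ball of radius $d_0$ by $C\sum_j\|H^j\psi\|_{L^2(V)}$. The Riesz theorem then provides $q_{\rr,j}\in L^2(V)$ such that
\begin{equation}
\psi(\rr)=\sum_{j=0}^3\langle q_{\rr,j},H^j\psi\rangle .
\label{5.3}
\end{equation}
Their norms are bounded uniformly for $d\le d_0$, since magnetic translations along the wall commute with $H$. Using (\ref{5.3}) in both arguments we obtain
\begin{equation}
G_f(\rr,\rr',t)=\sum_{j,j'=0}^3\langle q_{\rr,j},H^{j+j'}f(H)\rme^{-\rmi Ht}q_{\rr',j'}\rangle .
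\label{5.4}
\end{equation}
This shows, in particular, that $\rho(E;\rr,\rr')$ is continuous.

Through (\ref{2.7}), the product $\Psi_N\Psi_N$ in (\ref{5.2}) turns into $A_N/2\pi$, with
\begin{equation}
\fl A_N(\rr,\rr')=\int\rmd\kappa\,\rme^{\rmi\kappa(y-y')}\,\Psi_N(x-\kappa,z+a\kappa)\,\Psi_N(x'-\kappa,z'+a\kappa).
\label{5.5}
\end{equation}
The integral converges and is bounded by $M_N$, because functions in ${\cal H}(K)$ have square-integrable traces on lines of constant $d$. As a function of $\rr$, the kernel $A_N$ is a Dirichlet solution of $H\psi=E_N\psi$, and so is $A_N^\ast$ as a function of $\rr'$. By (\ref{5.3}), the sums over $j,j'$ in (\ref{5.4}) therefore reproduce $A_N(\rr,\rr')$. We introduce the Fermi-edge term
\begin{equation}
G_f^F(\rr,\rr',t)=\frac{\rmi}{t}\,\rme^{-\rmi\mu t}\rho(\mu;\rr,\rr')
\label{5.6}
\end{equation}
for the step weight, and put $G_f^F=0$ for the smooth weights. The long-time expansion for an oblique wall is then
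\begin{equation}
\fl G_f(\rr,\rr',t)=G_f^F(\rr,\rr',t)+\frac{2}{(2\pi\rmi t)^{3/2}}\sum_{n=0}^\infty f(E_n)\,A_n(\rr,\rr')\,\rme^{-\rmi E_nt}+O(t^{-\nu-1}).
\label{5.7}
\end{equation}
Here $\nu=1$ for the step weight and $\nu=\frac32$ for the smooth weights. The error is uniform for $d,d'\le d_0$, whatever the separation along the wall.

If at $T=0$ the chemical potential equals a level $E_N$, only the lower side of that level is integrated over, and $R_+^\dagger$ no longer drops out. By (\ref{5.1}), one must then add $\half[A_N(\rr,\rr')-A_N^\ast(\rr',\rr)]\rme^{-\rmi E_Nt}$ to the sum in (\ref{5.7}). Nothing else changes.

\subsection{Coinciding positions close to the wall}

For the functions admitted in (\ref{5.3}), both $\psi$ and $H\psi$ vanish at the wall, and hence so does $\partial_n^2\psi$. Thus $\psi(\rr)$ equals $d$ times the normal derivative at the wall, up to $Cd^3$ times the $C^3$-norm. One may therefore choose $q_{\rr,j}=d\,q_j+O(d^3)$, with $q_j$ independent of $d$. We insert this in (\ref{5.4}) and use the norm estimates found above. The coefficient of $d^2$ is known from (\ref{3.4}). The result is
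\begin{equation}
\left|G_f(\rr,\rr,t)-d^2G_f^w(t)\right|\le C\,d^4\,(1+t)^{-\nu}
\label{5.8}
\end{equation}
for $d\le1$ and \emph{all} $t\ge0$. For an oblique wall the limits of small distance and long time can thus be interchanged.

The same choice of $q_{\rr,j}$ shows that $\rho(E;\rr,\rr)$ and $A_n(\rr,\rr)$ are multiples of $d^2$, up to $O(d^4)$. The first coefficient is continuous in $E$ and is fixed by (\ref{3.3}). The second follows by comparing (\ref{5.7}) with the exact expression
\[
G_f^w(t)=2\,[2\pi(\gamma+\rmi t)]^{-3/2}\sum_n\rme^{-(\gamma+\rmi t)E_n},
\]
valid for $f=\rme^{-\gamma E}$. In this way one finds
\begin{equation}
\rho(E;\rr,\rr)=2n_\infty(E)\,d^2+O(d^4),\qquad A_n(\rr,\rr)=d^2+O(d^4).
\label{5.9}
\end{equation}

\subsection{Coinciding positions far from the wall}

Put $g=W(z\varphi_n)$ and $u=R_+(E_n)g$. From (\ref{4.14}) and the second relation in (\ref{4.10}) we get
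\[
z\varphi_n-\Psi_n=(1-\chi)(z\varphi_n+u)+R_0(E_n)(\chi g+Wu).
\]
The first term is square integrable over $\Pi$, together with its gradient. In the second term the source $\chi g+Wu$ lies in $L^2(K)$ with $D=3$. The levels above $n$ in (\ref{4.8}) again give a function that is square integrable together with its gradient. Each of the remaining levels $n'\le n$ gives $\varphi_{n'}(x)$ times a bounded function of $z$, since the fraction in (\ref{4.8}) is at most $2z'$ in modulus for real $k_{n'}$.

It follows that the $L^2$-norm of $z\varphi_n-\Psi_n$ on the line $z=d/\cos\alpha-ax$ is bounded uniformly in $d$. On this line one has $\int\rmd x\,z^2\varphi_n^2=d^2/\cos^2\alpha+a^2E_n$. Hence, for fixed $n$,
\begin{equation}
A_n(\rr,\rr)=\frac{d^2}{\cos^2\alpha}+O(d)\qquad(d\to\infty).
\label{5.10}
\end{equation}
Close to the wall the amplitude is the square of the shortest distance to the wall. Far from it, the amplitude is the square of the distance measured along the field line. So the independence of the orientation in (\ref{3.4}) does not extend to all distances for any two different oblique angles.

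\subsection{The coherent structure function}

At $T=0$ the Fermi-edge term dominates (\ref{5.7}), and (\ref{2.4}) gives
\begin{equation}
S_{coh}(\rr,\rr',t)=-\frac{|\rho(\mu;\rr,\rr')|^2}{t^2}+O(t^{-5/2}).
\label{5.11}
\end{equation}
The cyclotron oscillations, which modulate the leading term in the bulk, enter only at relative order $t^{-1/2}$. The kernel $\rho(\mu;\rr,\rr')$ is annihilated by $H_{\rr}+H^\ast_{\rr'}-2\mu$, an elliptic operator with polynomial coefficients, and is therefore real analytic. By (\ref{5.9}) its diagonal is not identically zero. For coinciding positions the power in (\ref{5.11}) is thus exact, except possibly at isolated values of $d$.

At $T>0$ there is no Fermi edge, and we get
\begin{equation}
\fl S_{coh}(\rr,\rr',t)=-\frac{1}{2\pi^3t^3}\left|\sum_{n=0}^\infty f(E_n)\,A_n(\rr,\rr')\,\rme^{-\rmi nt}\right|^2+O(t^{-4}).
\label{5.12}
\end{equation}
For coinciding positions this power is exact at every distance, because $A_0(\rr,\rr)>0$ for all $d>0$. To prove this, note that $\Psi_0$ is real, since $R_+(E_0)$ is a limit of resolvents at real energies below the spectrum. If $A_0(\rr,\rr)$ vanished at some distance, $\Psi_0$ would vanish on both edges of the strip of that width. Integration of $\Psi_0(h-E_0)\Psi_0$ over the strip would give
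\[
\int\left[(\partial_z\Psi_0)^2+(\partial_x\Psi_0+x\Psi_0)^2\right]=0 .
\]
Then $\Psi_0$ would vanish throughout the strip, in contradiction with (\ref{5.9}). For $\rr=\rr'$ the sum in (\ref{5.12}) is therefore a non-zero analytic periodic function of $t$, with at most finitely many zeros per period.

\section{Edge effects: hard wall along the field}

For $\alpha=\pi/2$ the field lines never reach the wall, and the argument of section 4 breaks down. Now $d=x$, and the motion along $z$ is free. At fixed $\kappa$ the transverse energies $\varepsilon_n(\kappa)$ are analytic, and they decrease strictly from $\infty$ to $E_n$ as $\kappa$ runs over the real axis \cite{DBP}. We define $\kappa_n(\delta)$, for $\delta>0$, by $\varepsilon_n(\kappa_n(\delta))=E_n+\delta$. Throughout this section $\rr$ and $\rr'$ are fixed, with $x,x'>0$.

Let $v(x;\kappa,\varepsilon)$ be the solution of
\begin{equation}
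v''=qv,\qquad q=(x-\kappa)^2-2\varepsilon,\qquad v(0)=0,\quad v'(0)=1 .
\label{6.1}
\end{equation}
It is entire in $\kappa$ and $\varepsilon$, and it is an eigenfunction when $\varepsilon=\varepsilon_n(\kappa)$. In that case integration of $(v'^2-qv^2)'=-q'v^2$ gives $2\int_0^\infty\rmd x\,(x-\kappa)v^2=1$. The Feynman--Hellmann theorem then yields
\begin{equation}
-\kappa_n'(\delta)=2\int_0^\infty\rmd x\,v^2 .
\label{6.2}
\end{equation}
As in \cite{KS2,SUT}, the normalization integral thus cancels from the eigenfunction expansion if the transverse energy is used as integration variable. Without expanding in $x$, one finds $\rho(E;\rr,\rr')=\sum_{E_n<E}\rho_n(E-E_n)$, with
\begin{eqnarray}
\fl\rho_n(\delta)=\frac{\sqrt{2\delta}}{2\pi^2}\int_{-1}^1\rmd s\,
\cos\left[s\sqrt{2\delta}\,(z-z')\right]U_n\left((1-s^2)\delta\right),
\label{6.3}\\
\fl U_n(\delta)=\rme^{\rmi\kappa_n(\delta)(y-y')}\,v(x;\kappa_n(\delta),E_n+\delta)\,v(x';\kappa_n(\delta),E_n+\delta).
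\label{6.4}
\end{eqnarray}

Put $\ell(\delta)=[\max(0,-\ln|\delta|)]^{1/2}$. In the appendix it is proved that $\kappa_n$ is analytic for $\Real\delta>0$, and that in the sector $|\arg\delta|\le\pi/4$
\begin{eqnarray}
|\kappa_n(\delta)-\ell(\delta)|\le C\sqrt{n+1+|\delta|},\label{6.5}\\
\kappa_n(\delta)-\ell(\delta)\to0\qquad(\delta\to0,\ n\mbox{ fixed}).\label{6.6}
\end{eqnarray}
The uniformity in $n$ is what permits the sum over all bands at $T>0$.

If $|q|\le p^2$ on $[0,x]$, iteration of (\ref{6.1}) gives $|v(x)|\le\sinh(px)/p$. By (\ref{6.5}) we may take $p=\ell(\delta)+C\sqrt{n+1+|\delta|}$. The same inequality bounds $\Imag\kappa_n$. Hence, in the sector,
\begin{equation}
|U_n(\delta)|\le\frac{\rme^{(x+x')\ell(\delta)}}{[1+\ell(\delta)]^2}\,\exp\left(C\sqrt{n+1+|\delta|}\right).
\label{6.7}
\end{equation}

We also need $v$ for $\Real\kappa\to\infty$, with $\Imag\kappa$ and $\varepsilon$ bounded. The substitution $v=\rme^{\kappa x-x^2/2}\tilde v$ turns (\ref{6.1}) into
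\[
\tilde v'(x)=\rme^{-2\kappa x+x^2}-(2\varepsilon-1)\int_0^x\rmd s\,\rme^{-2\kappa(x-s)+x^2-s^2}\,\tilde v(s),\qquad\tilde v(0)=0 .
\]
On a bounded interval the last term is $O(|\kappa|^{-1}\sup|\tilde v|)$. Integration gives first $\sup|\tilde v|=O(|\kappa|^{-1})$, and then $\tilde v(x)=1/(2\kappa)+O(|\kappa|^{-2})$ for fixed $x>0$. Now define
\begin{equation}
\fl A_\parallel(\rr,\rr',t)=\frac{1}{4\ln t}\exp\left\{[x+x'+\rmi(y-y')]\sqrt{\ln t}-\half(x^2+x'^2)\right\}.
\label{6.8}
\end{equation}
For fixed $\sigma\ne0$ in the sector, $\ell(\sigma/t)-\sqrt{\ln t}$ tends to zero as $t\to\infty$. With (\ref{6.6}) it follows that
\begin{equation}
\lim_{t\to\infty}U_n(\sigma/t)/A_\parallel=1
\label{6.9}
\end{equation}
for every $n$. Moreover, $|\ell(\sigma/t)-\sqrt{\ln t}|\le|\ln|\sigma||^{1/2}$ for $t\ge3$, so that (\ref{6.7}) implies
\begin{equation}
|U_n(\sigma/t)/A_\parallel|\le\exp\left(C\sqrt{n+1+|\sigma|/t}+C|\ln|\sigma||^{1/2}\right).
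\label{6.10}
\end{equation}

The contribution of band $n$ to $G_f$ is $\rme^{-\rmi E_nt}\int_0^\infty\rmd\delta\,f(E_n+\delta)\rho_n(\delta)\rme^{-\rmi\delta t}$. A smooth weight is analytic in a strip $|\Imag E|\le c_0$, where it is bounded by $C\rme^{-c\Real E}$. We deform the contour so that it runs straight from 0 to $c_0(1-\rmi)$ and then horizontally. By (\ref{6.7}), the horizontal parts of all bands together are $O(\rme^{-c_0t})$.

For the step weight only the bands with $E_n<\mu$ occur. The contour is now taken from 0 to $(\mu-E_n)(1-\rmi)$ and then vertically to $\mu-E_n$. After a partial integration the vertical parts add up to $G_f^F+O(t^{-2})$.

On the sloping segments we put $\delta=\sigma/t$ and divide by $t^{-3/2}A_\parallel$. There $|\sigma|/t$ is bounded and $|\rme^{-\rmi\sigma}|=\rme^{-|\sigma|/\sqrt2}$. Together with (\ref{6.10}) and the decay of $f$, this gives a majorant that is independent of $t$, integrable in $\sigma$ and $s$, and summable in $n$. By (\ref{6.9}) and dominated convergence, the coefficients of $\rme^{-\rmi E_nt}$ tend to
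\[
f(E_n)\,\frac{\sqrt2}{\pi^2}\int_0^{(1-\rmi)\infty}\rmd\sigma\,\sigma^{1/2}\rme^{-\rmi\sigma}=\frac{2f(E_n)}{(2\pi\rmi)^{3/2}},
\]
and the sum of the absolute errors tends to zero. The long-time expansion for the parallel wall is therefore
\begin{equation}
\fl G_f(\rr,\rr',t)=G_f^F(\rr,\rr',t)+\frac{2A_\parallel(\rr,\rr',t)}{(2\pi\rmi t)^{3/2}}
\left[\sum_{n=0}^\infty f(E_n)\,\rme^{-\rmi E_nt}+o(1)\right].
\label{6.11}
\end{equation}
It has the structure of (\ref{5.7}), but the constants $A_n$ are replaced by a single function whose modulus grows without bound, more slowly than any power of $t$.

At $T=0$ the Fermi edge still dominates, so that $t^2S_{coh}\to-|\rho(\mu;\rr,\rr')|^2$. For $\rr=\rr'$ this limit differs from zero at every distance. Indeed, all terms (\ref{6.3}) are then non-negative, and the eigenfunctions of the lowest band have no nodes.

At $T>0$ the numbers $f_n=f(E_n)$ decrease strictly to zero. On the circle $|\zeta|=1$ the function $(1-\zeta)\sum_nf_n\zeta^n=f_0-\sum_{n\ge1}(f_{n-1}-f_n)\zeta^n$ can therefore vanish only at $\zeta=1$, where the sum itself is positive. So the sum in (\ref{6.11}) stays away from zero, and
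\begin{equation}
\fl S_{coh}(\rr,\rr',t)=-\frac{\rme^{2(x+x')\sqrt{\ln t}-x^2-x'^2}}{32\pi^3\,t^3\ln^2t}
\left|\sum_{n=0}^\infty f(E_n)\,\rme^{-\rmi nt}\right|^2[1+o(1)] .
\label{6.12}
\end{equation}
Thus $t^3|S_{coh}|$ diverges for every pair of positions, however close to the wall, whereas it stays bounded for any oblique wall. In particular, the uniform estimate (\ref{5.8}) is false for $\alpha=\pi/2$ and $T>0$.

\section{Concluding remarks}

The agreement between the perpendicular and the parallel wall that was observed in \cite{SUT} is a special case of the identity (\ref{3.4}). This identity holds at every angle and temperature, and it expresses the correlations at the wall in the bulk density alone. Its origin is that the magnetic weight of a closed path does not depend on where the path starts.

At fixed distances from the wall the long-time behavior is given by (\ref{5.7}) and (\ref{6.11}), which together cover all orientations. At zero temperature the coherent structure function has a $t^{-2}$ tail that comes from the Fermi edge. At positive temperature the tail comes from the Landau levels. It is of order $t^{-3}$ for an oblique wall, by (\ref{5.12}), with amplitudes that pass from the universal value (\ref{5.9}) to the angle-dependent value (\ref{5.10}). For the parallel wall it has the anomalous form (\ref{6.12}). The reason can be read off from (\ref{6.6}). The states that have not dephased at time $t$ are cyclotron orbits centered at a distance $\sqrt{\ln t}$ from the wall. Their wavefunctions are linear in $x$ only for $x\ll1/\sqrt{\ln t}$, and every fixed point eventually lies outside this layer.

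Some limitations should be kept in mind. The propagator $G$, and with it $S_{inc}$, has been treated at times with a fixed negative imaginary part, so that its singularities on the real axis are not described. For $0<\alpha<\pi/2$ and intermediate distances, the amplitudes are characterized through the resolvent and are not given in closed form. Finally, the constants in sections 4 and 5 are not uniform as $\alpha\to\pi/2$, and the crossover between (\ref{5.12}) and (\ref{6.12}) for a nearly parallel wall remains to be found.

\appendix
\section*{Appendix}
\setcounter{section}{1}

We prove here the properties of $\kappa_n(\delta)$ that were used in section 6. The starting point is the integral formula of Elbert and Muldoon \cite{EM} and the complete monotonicity that they deduced from it. Both are rederived in our notation. For $p>0$ and $\varepsilon\ge\half$ define
\begin{eqnarray}
{\cal K}(p)=\half\int_0^\infty\frac{\rmd\tau}{\sinh\tau}\,\exp\left(-2\varepsilon\tau-{\textstyle\frac14}p^2\coth\tau\right),\label{A.1}\\
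\Phi(\kappa,\varepsilon)=\int_0^\infty\rmd p\,\rme^{p\kappa}\,{\cal K}(p).
\label{A.2}
\end{eqnarray}
On the integrand of (\ref{A.1}) the operator $\partial_p^2+p^{-1}\partial_p-\frac14p^2-2\varepsilon$ acts as $\partial_\tau$. Hence $(p{\cal K}')'=(\frac14p^3+2\varepsilon p){\cal K}$. The function ${\cal K}$ has Gaussian decay, while $p{\cal K}\to0$ and $p{\cal K}'\to-1$ as $p\to0$. Two partial integrations in (\ref{A.2}) give
\[
\half\partial_\kappa^3\Phi-2(\kappa^2-2\varepsilon)\,\partial_\kappa\Phi-2\kappa\Phi=2 .
\]
With $Y(x)=\Phi(\kappa-x,\varepsilon)$ and with $q,v$ as in (\ref{6.1}), it follows that
\[
\fl\left[Y(v'^2-qv^2)-Y'vv'+\half Y''v^2\right]'=\left(\half Y'''-2qY'-q'Y\right)v^2=-2v^2 .
\]
For an eigenfunction the bracket vanishes at infinity, and at $x=0$ it equals $\Phi(\kappa,\varepsilon)$. Comparison with (\ref{6.2}) yields
\begin{equation}
-\kappa_n'(\delta)=\Phi(\kappa_n(\delta),E_n+\delta).
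\label{A.3}
\end{equation}

The right-hand side is a superposition of the functions $\exp[p\kappa_n(\delta)-2\tau\delta]$ with a positive weight. Suppose that $(-\partial_\delta)^j\kappa_n\ge0$ for $1\le j\le J$, which is true for $J=1$. By the chain rule, $(-\partial_\delta)^J$ applied to each exponential is non-negative. Then (\ref{A.3}) gives the same property for $j=J+1$. So $-\kappa_n'$ is completely monotonic, and by Bernstein's theorem it is the Laplace transform of a positive measure. Consequently $\kappa_n$ is analytic for $\Real\delta>0$, with $|\kappa_n'(\delta)|\le|\kappa_n'(\Real\delta)|$. For $|\arg\delta|\le\pi/4$ and $b=\Real\delta$ we obtain
\begin{equation}
|\kappa_n(\delta)-\kappa_n(b)|\le b\,|\kappa_n'(b)|\le2\,[\kappa_n(b/2)-\kappa_n(b)].
\label{A.4}
\end{equation}
The differences between $\ell(\delta)$, $\ell(b)$ and $\ell(b/2)$ are bounded, and they vanish as $\delta\to0$. It is therefore enough to prove (\ref{6.5}) and (\ref{6.6}) for real $\delta$.

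The substitutions $s=\tanh\tau$ and $p=2\sigma\sqrt s$ bring $\Phi$ to the form
\[
\Phi(\kappa,\varepsilon)=\int_0^1\frac{\rmd s}{\sqrt{s(1-s^2)}}\left(\frac{1-s}{1+s}\right)^{\varepsilon}\int_0^\infty\rmd\sigma\,\rme^{-\sigma^2+2\sigma\kappa\sqrt s}.
\]
For $\kappa\ge0$ the inner integral lies between $\half\sqrt\pi\,\rme^{\kappa^2s}$ and $\sqrt\pi\,\rme^{\kappa^2s}$. Thus $\Phi\le C\rme^{\kappa^2}$. For $\kappa^2\ge2\varepsilon$ we keep only the interval $\varepsilon/\kappa^2\le1-s\le2\varepsilon/\kappa^2$, and find
\begin{equation}
\Phi(\kappa,\varepsilon)\ge\frac{\sqrt\pi\,\varepsilon}{2\kappa^2}\left(\frac{\varepsilon}{2\kappa^2}\right)^{\varepsilon}\rme^{\kappa^2-2\varepsilon}\ge c\,\rme^{\kappa(\kappa-3\sqrt{2\varepsilon})}.
\label{A.5}
\end{equation}
In the last step we used $\ln(2\xi)\le\xi$, with $\xi=\kappa/\sqrt{2\varepsilon}\ge1$, and $2\varepsilon\ge1$.

Now let $\kappa=\kappa_n(\delta)$ and $\varepsilon=E_n+\delta$. From (\ref{A.3}) we have
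\begin{equation}
\delta=\int_\kappa^\infty\frac{\rmd\kappa'}{\Phi(\kappa',\varepsilon_n(\kappa'))}.
\label{A.6}
\end{equation}
With $\kappa_+=\max(\kappa,0)$, the upper bound on $\Phi$ gives $\delta\ge c\exp[-(\kappa_++1)^2]$, so that $\kappa_+\ge\ell(\delta)-C$. Furthermore $\kappa\ge-\sqrt{2\varepsilon}$, since for $\kappa<0$ the potential $\half(x-\kappa)^2$ exceeds $\half\kappa^2$. Hence $\kappa\ge\ell(\delta)-C-\sqrt{2\varepsilon}$.

For the opposite inequality, note that $\Phi$ decreases in its second argument and that $\varepsilon_n(\kappa')\le\varepsilon$ in (\ref{A.6}). If $\kappa\ge3\sqrt{2\varepsilon}$, then (\ref{A.5}) gives $\delta\le C\exp[-(\kappa-3\sqrt{2\varepsilon})^2]$. So in all cases $\kappa\le\ell(\delta)+C+3\sqrt{2\varepsilon}$. This proves (\ref{6.5}).

Finally, for fixed $n$ and $\delta\to0$, the upper bound on $\Phi$ and the first lower bound in (\ref{A.5}) differ only by a power of $\kappa$. Then (\ref{A.6}) gives $-\ln\delta=\kappa^2+O(\ln\kappa)$, in agreement with the known asymptotics of a single band \cite{HPS}. This implies (\ref{6.6}).

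\end{document}
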